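\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Bad}{Bad}
\DeclareMathOperator{\diam}{diam}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\bone}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Badly approximable polynomials modulo one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jarn\'ik proved that the badly approximable numbers have full Hausdorff dimension. We prove the same for polynomials of any degree: once two or more coefficients are allowed to vary, those $f$ with $\liminf n\|f(n)\|>0$ form a set of full dimension. For a single coefficient, where the question is an old problem of Schmidt, we replace the factor $\log n$ in a theorem of Moshchevitin by $\sqrt{\log n}$. The latter result holds for every increasing sequence of integers.
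\end{abstract}

\maketitle

\section{Introduction}

For a finite, non-empty set $\cE$ of non-negative integers, the set of badly approximable polynomials with exponents in $\cE$ is
\[
\Bad(\cE)=\Big\{(\alpha_e)_{e\in\cE}\in\bR^{\cE}:\ \liminf_{n\to\infty} n\Big\|\sum_{e\in\cE}\alpha_e n^e\Big\|>0\Big\},
\]
where $\|x\|$ is the distance from $x$ to the nearest integer. Jarn\'ik \cite{Jar1928} showed that $\Bad(\{1\})$ has full Hausdorff dimension, and Kleinbock \cite{Kle1999} did the same for $\Bad(\{0,1\})$. Their proofs use continued fractions and lattices.

Much less is understood in higher degree. Heilbronn \cite{Hei1948} proved that $\|\alpha n^2\|<n^{-\theta}$ has infinitely many solutions whenever $\alpha\in\bR$ and $\theta<1/2$, and Zaharescu \cite{Zah1995} extended this to $\theta<2/3$. Every $\theta<1$ is expected to be admissible, for every polynomial without constant term; see \cite{Bak1986,Sch1977}. The sets $\Bad(\cE)$ concern the endpoint of this conjecture, and the question of whether $\Bad(\{2\})$ is non-empty goes back to Schmidt \cite{Sch1977}. The strongest result in this direction that we know of is due to Moshchevitin \cite{Mos2009}, who used a method of Peres and Schlag \cite{PS2010}.

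\begin{thm}[Moshchevitin]\label{thm:Mos}
Let $f\in\bR[x]$ be non-constant. Then the set of $\alpha\in\bR$ such that
\[
\liminf_{n\to\infty} n(\log n)\|\alpha f(n)\|>0
\]
has positive Hausdorff dimension.
\end{thm}

For comparison, the first Borel--Cantelli lemma gives this inequality for almost all $\alpha$ if $\log n$ is replaced by $(\log n)^{1+\eps}$.

\subsection{Main results}

We ask whether Jarn\'ik's theorem holds for non-linear polynomials, with no logarithmic loss. We show that it does as soon as there is more than one coefficient. Call a subset of $\bR^k$ \emph{thick} if its intersection with every non-empty open set has Hausdorff dimension $k$.

\begin{thm}\label{thm:A}
If $|\cE|\ge2$, then $\Bad(\cE)$ is thick.
\end{thm}

For example, the pairs $(\alpha,\beta)$ with $\liminf n\|\alpha n^2+\beta n\|>0$ form a set of dimension two, and so do those with $\liminf n\|\alpha n^2-\beta\|>0$. Only two coefficients need to move in the proof. The remaining terms can be replaced by any sequence at all.

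\begin{thm}\label{thm:B}
Let $d>e\ge0$ be integers, and let $\gamma_1,\gamma_2,\ldots\in\bR$. Then
\begin{equation}\label{eq:B}
\Big\{(\alpha,\beta)\in\bR^2:\ \liminf_{n\to\infty}n\|\alpha n^d+\beta n^e-\gamma_n\|>0\Big\}
\end{equation}
is thick.
\end{thm}

\begin{rem}
These sets have Lebesgue measure zero. Indeed, the quantities $\alpha n^d+\beta n^e \bmod 1$ are uniformly distributed and pairwise independent as $(\alpha,\beta)$ ranges over $[0,1]^2$, so the second Borel--Cantelli lemma applies.
\end{rem}

\subsection{Monomials}

Theorem \ref{thm:A} leaves out the monomials $\alpha n^d$ with $d\ge2$. We do not settle this case, so Schmidt's original question remains open. We do, however, halve the exponent of the logarithm in Theorem \ref{thm:Mos}, and obtain full dimension.

\begin{thm}\label{thm:C}
Let $d\in\bN$. Then the set of $\alpha\in\bR$ such that
\[
\liminf_{n\to\infty}n\sqrt{\log n}\,\|\alpha n^d\|\ge\frac1{100}
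\]
is thick.
\end{thm}

The Peres--Schlag method needs a lower bound for the relative growth of the sequence being dilated. Our argument does not, and Theorem \ref{thm:C} is a special case of the following.

\begin{thm}\label{thm:D}
Let $a_1<a_2<\cdots$ be positive integers, and let $\gamma_1,\gamma_2,\ldots\in\bR$. Then
\begin{equation}\label{eq:D}
\Big\{\alpha\in\bR:\ \liminf_{n\to\infty}n\sqrt{\log n}\,\|a_n\alpha-\gamma_n\|\ge\frac1{100}\Big\}
\end{equation}
is thick.
\end{thm}

By Dirichlet's theorem, applied with $a_n=n$ and $\gamma_n=0$, the exponent $1/2$ of the logarithm cannot be replaced by a negative number. We leave as an open problem whether it can be replaced by $0$, with a smaller constant.

\subsection{Methods}

Both proofs discard unsuitable parameters in stages. As in \cite{PS2010}, we show by induction that each stage retains a fixed proportion of the measure. The difficulty is to compare the set discarded at one stage with the survivors of the earlier ones. Periodicity permits this only after a delay of about $\log n$ dyadic ranges, which is the origin of the logarithm in Theorem \ref{thm:Mos}.

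For Theorem \ref{thm:B}, the parameters to be discarded lie near lines in the plane. We call a point regular at a given scale if the nearby lines are well spread, in position and in direction. The main step shows that regularity is inherited: around a regular point, almost every point is regular at a much smaller scale. This rests on a second-moment estimate for intersecting strips, in the manner of C\'ordoba \cite{Cor1977}. We can then discard the irregular regions as well, and the delay attached to each of them is small compared with its rarity. Removing clusters of lines in advance is an idea from \cite{BPV2011}, and Cantor constructions with variable delays were developed in \cite{BV2011}.

For Theorem \ref{thm:D}, we treat a whole dyadic block of denominators at once. After smoothing, the overlaps between their approximation sets are governed by a sum of greatest common divisors, of a kind familiar from metric number theory \cite{DH1986}. A bound of Bondarenko and Seip \cite{BS2015} for this sum cuts the delay to about $\sqrt{\log n}$ dyadic ranges.

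\subsection*{Notation}

We write $\lambda$ for Lebesgue measure on $\bR$, $\bR/\bZ$ or $\bR^2$, and $\mathcal H^\xi$ for $\xi$-dimensional Hausdorff measure. The greatest common divisor and least common multiple of $q$ and $r$ are $(q,r)$ and $[q,r]$. In \S\ref{sec:two}, implied constants depend at most on $d$.

\section{Two free coefficients}\label{sec:two}

In this section, we prove Theorems \ref{thm:A} and \ref{thm:B}. We fix $d>e\ge0$ and the sequence $(\gamma_n)$.

\subsection{Proof of Theorem \ref{thm:B}}

\subsubsection{Regular points}\label{sec:regular}

Let $N\ge2$ be a power of two. We use the coordinates
\[
z=(z_1,z_2)=(N^{d+1}\alpha,\ N^{e+1}\beta).
\]
A \emph{line} is a pair $\ell=(n,m)\in\bZ^2$ with $N/2\le n<N$. To it we attach
\[
u_\ell=(n/N)^{d-e}\in(0,1),\qquad h_\ell(z)=u_\ell z_1+z_2-\frac{N^{e+1}}{n^e}(m+\gamma_n),
\]
so that
\begin{equation}\label{eq:h}
h_\ell(z)=\frac{N^{e+1}}{n^e}(\alpha n^d+\beta n^e-\gamma_n-m),\qquad N\le\frac{N^{e+1}}{n^e}\le2^eN.
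\end{equation}

A \emph{scale} is a power of $2^{16}$ that is sufficiently large in terms of $d$. For a scale $\rho$ and $z\in\bR^2$, put
\[
\cL(z,\rho)=\{\ell:\ -8\rho\le h_\ell(z)<8\rho\}
\]
and
\[
D_{z,\rho}(\ell,\ell')=\max\Big\{|u_\ell-u_{\ell'}|,\ \frac{|h_\ell(z)-h_{\ell'}(z)|}{\rho},\ \frac1\rho\Big\}.
\]
Partition $[0,1)\times[-8,8)$ into half-open squares of side $\rho^{-1/16}$, which we call \emph{$\rho$-tiles}, and let $C=2^d+1$. We say that $z$ is \emph{$\rho$-regular} if the following two conditions hold.
\begin{enumerate}
\item[(R1)] Each $\rho$-tile contains the point $(u_\ell,h_\ell(z)/\rho)$ for at most $(C+2\rho^{-1/16})\rho^{7/8}$ lines $\ell$.
\item[(R2)] We have
\[
\sum_{\substack{\ell,\ell'\in\cL(z,\rho)\\ \ell\ne\ell'}}D_{z,\rho}(\ell,\ell')^{-3/2}\le\rho^{2+1/512}.
\]
\end{enumerate}

Theorem \ref{thm:B} will be deduced from the next proposition, in which the implied constants do not depend on $N$.

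\begin{prop}\label{prop:regular}
Let $\sigma$ be a scale.
\begin{enumerate}
\item[(i)] If $16\sigma\le N$, then the set of $(\alpha,\beta)\in[0,1]^2$ for which $z$ is not $\sigma$-regular has measure $O(\sigma^{-1/512})$.
\item[(ii)] Let $\rho=\sigma^{512}$, and let $z_0$ be $\rho$-regular. Then the set of $z\in z_0+[-\rho,\rho]^2$ that are not $\sigma$-regular has measure $O(\sigma^{-1/512}\rho^2)$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:B}, assuming Proposition \ref{prop:regular}]
Let $B$ be the set \eqref{eq:B}, and suppose that it is not thick. As $B$ is $\bZ^2$-periodic, there are a closed dyadic square $Q\subseteq[0,1]^2$ and $\xi\in(0,2)$ such that $\mathcal H^\xi(B\cap Q)=0$. Put
\[
\kappa=512^{-2},\qquad \delta=\min\{\kappa/4,\ (2-\xi)/2\}.
\]
Let $r_0$ be a multiple of $16$ that is large in terms of $d$ and $\delta$, and set
\[
r_i=512^ir_0,\qquad \eps=2^{-r_0}.
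\]
Let $j_0$ be large in terms of $d,\delta,r_0$ and $Q$. Cover $B\cap Q$ by countably many open discs $U$, each of diameter at most $2^{-j_0}$, with $\sum_U(\diam U)^\xi\le1$. We will find a point of $B\cap Q$ that lies in none of them.

Let $j>j_0$, and use the definitions above with $N=2^j$. For $r\in\bZ$, a \emph{$(j,r)$-box} is a closed rectangle of the grid in the $(\alpha,\beta)$-plane with sides
\[
2^{r-(d+1)j}\quad\text{and}\quad 2^{r-(e+1)j}.
\]
In the $z$-plane, it is a square of side $2^r$. A \emph{$j$-cell} is a $(j,-r_0)$-box. A $(j,r_i)$-box is \emph{good} if it contains a $2^{r_i}$-regular point, and \emph{bad} otherwise. Let $k=k(j)$ be maximal such that $r_k\le j/2$, and define the following unions of $j$-cells.
\begin{itemize}
\item $O_{j,k+1}$ is the union of the bad $(j,r_k)$-boxes in $[0,1]^2$.
\item For $1\le i\le k$, the set $O_{j,i}$ is the union of the bad $(j,r_{i-1})$-boxes that lie in good $(j,r_i)$-boxes.
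\item $O_{j,0}$ is the union of the $j$-cells that lie in good $(j,r_0)$-boxes and contain a point at which $|h_\ell|<\eps$ for some line $\ell$.
\item $V_j$ is the union of the $j$-cells that meet a disc $U$ with $2^{-j}<\diam U\le2^{1-j}$.
\end{itemize}

Since $r_{k+1}>j/2$, Proposition \ref{prop:regular}(i) gives
\begin{equation}\label{eq:top}
\lambda(O_{j,k+1})\ll2^{-\kappa r_{k+1}}\le2^{-2\delta j}.
\end{equation}
The sides of a $j$-cell are at most $2^{-j}$, so
\begin{equation}\label{eq:discs}
\lambda(V_j)\ll2^{-(2-\xi)j}\sum_U(\diam U)^\xi\le2^{-2\delta j}.
\end{equation}
We also claim that if $0\le i\le k$, then every $(j,r_i)$-box $H$ satisfies
\begin{equation}\label{eq:local}
\lambda(O_{j,i}\cap H)\ll2^{-\kappa r_i}\lambda(H).
\end{equation}
The left-hand side vanishes if $H$ is bad. If $H$ is good and $i\ge1$, then \eqref{eq:local} is Proposition \ref{prop:regular}(ii) with $\sigma=2^{r_{i-1}}$. Finally, let $i=0$ and $\rho=2^{r_0}$, and let $z_0\in H$ be $\rho$-regular. Any line for which $|h_\ell|<\eps$ somewhere on $H$ belongs to $\cL(z_0,\rho)$, and by (R1) there are $O(\rho)$ of these. The cells arising from such a line lie in the strip $|h_\ell|<3\eps$, which occupies a proportion $O(\eps/\rho)$ of $H$. This proves the claim.

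Put $K_j=Q$ for all integers $j\le j_0$. For $j>j_0$, let $K_j$ be the union of those $j$-cells in $K_{j-1}$ that are not contained in any of $O_{j,0},\ldots,O_{j,k+1},V_j$. We show by induction that
\begin{equation}\label{eq:induct}
\lambda(K_j)\ge2^{-\delta}\lambda(K_{j-1}).
\end{equation}
This is trivial for $j\le j_0$. Let $j>j_0$, and assume it for all smaller indices. As $j_0$ is large, we then have
\begin{equation}\label{eq:past}
\lambda(K_{j-1})\ge2^{-\delta j},\qquad \lambda(K_{j-2r_i})\le2^{2\delta r_i}\lambda(K_{j-1}).
\end{equation}
For $0\le i\le k$, the set $K_{j-2r_i}$ is a union of $(j,r_i)$-boxes. Indeed, each $(j-2r_i)$-cell is such a union because $2r_i-r_0\ge r_i$, and $Q$ is such a union because the boxes have sides at most $2^{-j/2}$. Hence, by \eqref{eq:local} and \eqref{eq:past},
\[
\lambda(O_{j,i}\cap K_{j-1})\le\lambda(O_{j,i}\cap K_{j-2r_i})\ll2^{-\kappa r_i}\lambda(K_{j-2r_i})\le2^{-2\delta r_i}\lambda(K_{j-1}).
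\]
Together with \eqref{eq:top} and \eqref{eq:discs}, this yields
\[
\lambda(K_{j-1}\setminus K_j)\ll\Big(2^{-\delta j}+\sum_{i\ge0}2^{-2\delta r_i}\Big)\lambda(K_{j-1}).
\]
The implied constant depends only on $d$. Since $r_0$ and $j_0$ are large, we obtain \eqref{eq:induct}.

The sets $K_j$ are therefore non-empty, compact and nested. Let $(\alpha,\beta)$ lie in all of them. It lies in none of the discs $U$. For $j>j_0$, consider a retained $j$-cell containing it. The $(j,r_k)$-box containing this cell is good, since the cell is not in $O_{j,k+1}$. Descending through $O_{j,k},\ldots,O_{j,1}$, we find that the $(j,r_0)$-box containing it is good. As the cell is not in $O_{j,0}$, we have $|h_\ell(z)|\ge\eps$ for every line $\ell$. By \eqref{eq:h},
\[
\|\alpha n^d+\beta n^e-\gamma_n\|\ge\frac{\eps}{2^{e+1}n}\qquad(2^{j-1}\le n<2^j).
\]
Thus $(\alpha,\beta)\in B\cap Q$, which is a contradiction.
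\end{proof}

\subsubsection{Regularity at the initial scale}

We turn to Proposition \ref{prop:regular}. Let $P_y(z)$ count the ordered pairs of distinct lines in $\cL(z,\sigma)$ with $D_{z,\sigma}(\ell,\ell')\le y$. As $1/\sigma\le D_{z,\sigma}\le16$ on such pairs, the sum in (R2), at scale $\sigma$, is
\[
\ll\sum_y y^{-3/2}P_y(z),
\]
where $y$ runs through the powers of two in $[1/\sigma,16]$. Since $\sum_yy^{1/2}\ll1$, Markov's inequality gives the following criterion.

\begin{lem}\label{lem:markov}
Let $\Omega\subset\bR^2$ have finite, positive measure. Suppose that the mean of $P_y$ over $\Omega$ is $O(\sigma^2y^2)$, for $1/\sigma\le y\le16$. Then \textup{(R2)} fails at scale $\sigma$ on a proportion $O(\sigma^{-1/512})$ of $\Omega$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:regular}(i)]
Choose $(\alpha,\beta)\in[0,1]^2$ uniformly at random. If $n\ne n'$, then the integer matrix with rows $(n^d,n^e)$ and $(n'^d,n'^e)$ is non-singular, so it preserves Haar measure on $(\bR/\bZ)^2$. The variables $\alpha n^d+\beta n^e\bmod1$ are thus uniform and pairwise independent.

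By \eqref{eq:h}, each $n$ contributes at most one line to $\cL(z,\sigma)$. For an interval $I\subseteq[-8\sigma,8\sigma)$, it contributes a line with $h_\ell(z)\in I$ with probability at most $\lambda(I)/N$. Moreover, the numbers $(n/N)^{d-e}$ are separated by at least $2^{1-d}/N$, so an interval of length $\sigma^{-1/16}$ contains at most $2^d\sigma^{-1/16}N$ of them.

The number of lines in a given $\sigma$-tile is therefore a sum of pairwise independent indicators, whose mean and variance are at most $2^d\sigma^{7/8}$. By Chebyshev's inequality, it exceeds $C\sigma^{7/8}$ with probability $O(\sigma^{-7/8})$. There are $16\sigma^{1/8}$ tiles, so (R1) fails with probability $O(\sigma^{-3/4})$.

Only $O(yN^2)$ pairs $n\ne n'$ can contribute to $P_y(z)$, and each does so with probability $O((\sigma/N)(y\sigma/N))$. The mean of $P_y$ is thus $O(\sigma^2y^2)$, and Lemma \ref{lem:markov} deals with (R2).
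\end{proof}

\subsubsection{Intersections of strips}

For the rest of the proof, let $\rho=\sigma^{512}$ and let $z_0$ be $\rho$-regular. We abbreviate
\[
\cL=\cL(z_0,\rho),\qquad \Omega=z_0+[-2\rho,2\rho]^2,\qquad \eta=\rho^{-1/16},
\]
and, for a pair of lines,
\[
D=D_{z_0,\rho}(\ell,\ell'),\qquad \Delta=|u_\ell-u_{\ell'}|.
\]
We have $|h_\ell(z)-h_\ell(z_0)|\le4\rho$ on $\Omega$. Consequently, any line for which $|h_\ell|\le\rho$ somewhere on $\Omega$ belongs to $\cL$. From (R1), we see that
\begin{equation}\label{eq:count}
|\cL|\ll\rho,\qquad \#\{(\ell,\ell')\in\cL^2:\ D\le v\}\ll\rho^2v^2\quad(v\ge\eta).
\end{equation}
From (R2), we see that
\begin{equation}\label{eq:close}
\sum_{\substack{\ell,\ell'\in\cL,\ \ell\ne\ell'\\ D\le v}}\frac1D\le v^{1/2}\rho^{2+1/512}\qquad(v>0).
\end{equation}

\begin{lem}\label{lem:strips}
Let $\ell,\ell'$ be lines, let $I$ be a bounded interval, and let $x\ge1$. Then the set
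\[
\{z\in\Omega:\ h_\ell(z)\in I,\ |h_\ell(z)-h_{\ell'}(z)|\le x\}
\]
has measure $O(\lambda(I)x/D)$. If it is non-empty, then $D\le x/\rho+2\Delta$.
\end{lem}

\begin{proof}
The difference $h_\ell-h_{\ell'}$ is an affine function of $z_1$ alone, with slope $\pm\Delta$. If the set is non-empty, then $|h_\ell(z_0)-h_{\ell'}(z_0)|\le x+2\rho\Delta$, and the second assertion follows. In this case $z_1$ is confined to an interval of length at most
\[
\min\Big\{4\rho,\ \frac{2x}{\Delta}\Big\}\ll\frac{x}{x/\rho+2\Delta}\le\frac xD.
\]
For each $z_1$, the coordinate $z_2$ is confined to an interval of length $\lambda(I)$.
\end{proof}

The next lemma compares the number of lines in a narrow window with the number in a much wider one. Put
\[
w=\sigma^{15/16},\qquad W=\rho^{31/32},
\]
and note that $8\sigma\le W\le\rho$.

\begin{lem}\label{lem:variance}
Let $J\times I$ be a $\sigma$-tile, and define
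\[
X(z)=\#\{\ell:u_\ell\in J,\ h_\ell(z)\in\sigma I\},\qquad
Y(z)=\frac wW\,\#\{\ell:u_\ell\in J,\ 0\le h_\ell(z)<W\}.
\]
Then
\[
\int_{z_0+[-\rho,\rho]^2}(X(z)-Y(z))^2\,dz\ll\sigma\rho^2.
\]
\end{lem}

\begin{proof}
Let $g=\bone_{\sigma I}-(w/W)\bone_{[0,W)}$. The interval $\sigma I$ has length $w$, so $g$ is supported on $[-W,W]$ and
\[
\int g=0,\qquad \int|g|\le2w,\qquad |g|\le1.
\]
On $\Omega$, we have $X-Y=\sum g(h_\ell)$, summed over $\ell\in\cL$ with $u_\ell\in J$. Choose $\omega:\bR^2\to[0,1]$, with Lipschitz constant $O(1/\rho)$, that equals $1$ on $z_0+[-\rho,\rho]^2$ and vanishes outside $\Omega$. It suffices to prove that
\[
\sum_{\ell,\ell'\in\cL}|M(\ell,\ell')|\ll\sigma\rho^2,\qquad\text{where}\quad M(\ell,\ell')=\int_{\bR^2}\omega(z)g(h_\ell(z))g(h_{\ell'}(z))\,dz.
\]

Integrating first in $z_2$ gives $M(\ell,\ell)\ll w\rho$. By \eqref{eq:count}, the diagonal contributes $O(w\rho^2)$.

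For $\ell\ne\ell'$, we insert the bound $|g|\le\bone_{\sigma I}+(w/W)\bone_{[0,W)}$ and expand into four terms. We apply Lemma \ref{lem:strips} with $x=w$ to the term in which both windows are narrow, and with $x=2W$ to the other three. Each is $O(w^2/D)$, so
\[
M(\ell,\ell')\ll w^2/D.
\]
Put $\tau=\rho^{-1/128}$. By \eqref{eq:close}, the pairs of distinct lines with $D\le\tau$ contribute
\[
\ll w^2\tau^{1/2}\rho^{2+1/512}=w^2\rho^2/\sigma.
\]

Now suppose that $D>\tau$ and $M(\ell,\ell')\ne0$. Lemma \ref{lem:strips} gives $D\le2W/\rho+2\Delta$, whence $\Delta\ge\tau/4$. The map $z\mapsto(h_\ell(z),h_{\ell'}(z))$ has Jacobian $\pm\Delta$, so
\[
\int_{\bR^2}g(h_\ell)g(h_{\ell'})\,dz=0,\qquad \int_{\bR^2}|g(h_\ell)g(h_{\ell'})|\,dz\le\frac{4w^2}\Delta.
\]
The integrand is supported on a parallelogram of diameter $O(W/\Delta)$, on which $\omega$ differs from a constant by $O(W/(\Delta\rho))$. Therefore
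\[
M(\ell,\ell')\ll\frac{w^2W}{\Delta^2\rho}\ll w^2\rho^{-1/64}\le w^2/\sigma.
\]
There are $O(\rho^2)$ such pairs. As $w\le\sigma$, each of the three contributions is $O(\sigma\rho^2)$.
\end{proof}

\subsubsection{Completion of the proof of Proposition \ref{prop:regular}}

It remains to prove (ii), and we begin with (R1). Fix a $\sigma$-tile $J\times I$, let $X$ and $Y$ be as in Lemma \ref{lem:variance}, and let $z\in\Omega$. The interval $J$ is a union of $\sigma^{-1/16}/\eta$ sides of $\rho$-tiles. As $u_\ell$ ranges over one of these, the difference $h_\ell(z)-h_\ell(z_0)$ varies by at most $2\rho\eta$. For the corresponding lines with $0\le h_\ell(z)<W$, the numbers $h_\ell(z_0)/\rho$ thus lie in an interval of length $W/\rho+2\eta$. These lines belong to $\cL$, and they occupy at most $W/(\rho\eta)+4$ of the $\rho$-tiles. By (R1) for $z_0$,
\begin{align*}
Y(z)&\le\frac wW\cdot\frac{\sigma^{-1/16}}{\eta}\Big(\frac W{\rho\eta}+4\Big)(C+2\eta)\rho\eta^2\\
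&=\sigma^{7/8}(1+4\sigma^{-16})(C+2\sigma^{-32})\le(C+\sigma^{-1/16})\sigma^{7/8},
\end{align*}
since $\sigma$ is large. If (R1) fails at $z$ for this $\sigma$-tile, then $X(z)-Y(z)>\sigma^{13/16}$. By Lemma \ref{lem:variance}, the set of such $z\in z_0+[-\rho,\rho]^2$ has measure $O(\sigma^{-5/8}\rho^2)$. Summing over the $16\sigma^{1/8}$ tiles, we find that (R1) fails on a set of measure $O(\sigma^{-1/2}\rho^2)$.

For (R2), let $1/\sigma\le y\le16$ and $z\in\Omega$. A pair counted by $P_y(z)$ lies in $\cL^2$ and satisfies
\[
\Delta\le y,\qquad h_\ell(z)\in[-8\sigma,8\sigma),\qquad |h_\ell(z)-h_{\ell'}(z)|\le y\sigma.
\]
Lemma \ref{lem:strips}, with $x=y\sigma$, shows that $D\le3y$ and that
\[
\int_\Omega P_y(z)\,dz\ll\sigma^2y\sum_{\substack{\ell,\ell'\in\cL,\ \ell\ne\ell'\\ D\le3y}}\frac1D.
\]
By \eqref{eq:close}, the terms with $D\le\eta$ contribute at most
\[
\rho^{2-1/32+1/512}\le\rho^2/\sigma\le\rho^2y
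\]
to the sum. Splitting the other terms dyadically and using \eqref{eq:count}, we see that they contribute $O(\rho^2y)$. The mean of $P_y$ over $\Omega$ is therefore $O(\sigma^2y^2)$. By Lemma \ref{lem:markov}, condition (R2) fails on a subset of $\Omega$ of measure $O(\sigma^{-1/512}\rho^2)$. This proves Proposition \ref{prop:regular}, and with it Theorem \ref{thm:B}. \qed

\subsection{Proof of Theorem \ref{thm:A}}

Let $k=|\cE|$. The case $k=2$ is contained in Theorem \ref{thm:B}, so assume that $k\ge3$, and choose $d>e$ in $\cE$. Suppose that $\mathcal H^\xi(\Bad(\cE)\cap H)=0$ for some open box $H$ and some $\xi\in(k-2,k)$. We use the following standard fact \cite[Theorem 7.7]{Mat1995}: if $A\subseteq\bR^k$ and $\mathcal H^\xi(A)=0$, then almost every fibre of $A$ under a coordinate projection to $\bR^{k-2}$ is $\mathcal H^{\xi-k+2}$-null.

We can thus fix the coefficients other than $\alpha_d$ and $\alpha_e$ so that the resulting fibre of $H$ is a non-empty open rectangle which meets $\Bad(\cE)$ in a set of dimension less than two. This contradicts Theorem \ref{thm:B}, applied with
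\[
\gamma_n=-\sum_{i\in\cE\setminus\{d,e\}}\alpha_in^i. \qquad\qed
\]

\section{One free coefficient}\label{sec:one}

In this section, we prove Theorem \ref{thm:D}, and hence Theorem \ref{thm:C}. For $q\in\bN$, $\gamma\in\bR$ and $\delta>0$, write
\[
A_q^\gamma(\delta)=\{\alpha\in[0,1]:\ \|q\alpha-\gamma\|<\delta\}.
\]
For a finite, non-empty set $S\subset\bN$, put
\[
\Gamma(S)=\frac1{|S|}\sum_{q,r\in S}\frac{(q,r)}{\sqrt{qr}}.
\]
Bondarenko and Seip \cite{BS2015} proved that there is an absolute constant $c>0$ such that
\begin{equation}\label{eq:BS}
\Gamma(S)\le\exp\left(c\sqrt{\frac{\log|S|\,\log\log\log|S|}{\log\log|S|}}\right)
\end{equation}
whenever $|S|$ is sufficiently large. We combine this with the following proposition, which says that a block of approximation sets cannot concentrate on a set built from much longer intervals.

\begin{prop}\label{prop:block}
Let $S\subset\bN$ be finite and non-empty, let $0<\delta\le1/2$, and let $\gamma(q)\in\bR$ for $q\in S$. Let $T\in\bN$ and $R>0$, and suppose that $q\ge\delta RT$ for all $q\in S$. If $K\subseteq[0,1]$ is a union of intervals $[i/T,(i+1)/T]$ with $i\in\bZ$, then
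\[
\sum_{q\in S}\lambda\big(K\cap A_q^{\gamma(q)}(\delta)\big)\le4\delta|S|\lambda(K)+\sqrt{\frac{8\delta|S|\,\Gamma(S)\lambda(K)}{R}}.
\]
\end{prop}

We work on $\bR/\bZ$, and let $\phi=T\bone_{[-1/(2T),1/(2T)]}$. The proof uses a simple estimate for the Fourier coefficients of $\phi$.

\begin{lem}\label{lem:fourier}
If $L\in\bN$, then
\[
\sum_{m\in L\bZ\setminus\{0\}}|\widehat\phi(m)|^2\le\frac TL.
\]
\end{lem}

\begin{proof}
The function $\phi*\phi$ is the periodisation of $\Lambda(x)=T\max\{1-T|x|,0\}$, and has Fourier coefficients $|\widehat\phi(m)|^2$. Since $\Lambda$ is even, and non-increasing on $[0,\infty)$,
\[
\sum_{m\in L\bZ}|\widehat\phi(m)|^2=\frac1L\sum_{i\in\bZ}\Lambda(i/L)\le\frac{\Lambda(0)}L+\int_\bR\Lambda=\frac TL+1.
\]
The term $m=0$ equals $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}]
Let $G$ be the sum of the indicator functions of the sets $A_q^{\gamma(q)}(\delta)$, so that $\int G=2\delta|S|$. Let $K^+$ be the closed $1/(2T)$-neighbourhood of $K$ in $\bR/\bZ$. Then $\lambda(K^+)\le2\lambda(K)$, and $\bone_{K^+}*\phi=1$ on $K$. As $G\ge0$, the Cauchy--Schwarz inequality gives
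\begin{equation}\label{eq:CS}
\int_KG\le\int_{K^+}G*\phi\le4\delta|S|\lambda(K)+\sqrt{2\lambda(K)V},
\end{equation}
where
\[
V=\int_0^1(G*\phi-2\delta|S|)^2.
\]
The Fourier coefficients of the indicator of $A_q^{\gamma(q)}(\delta)$ are supported on $q\bZ$, and have modulus at most $2\delta$. By Parseval's identity and Lemma \ref{lem:fourier},
\[
V\le4\delta^2\sum_{q,r\in S}\ \sum_{m\in[q,r]\bZ\setminus\{0\}}|\widehat\phi(m)|^2\le4\delta^2T\sum_{q,r\in S}\frac{(q,r)}{qr}.
\]
Since $\sqrt{qr}\ge\delta RT$, we obtain $V\le4\delta|S|\Gamma(S)/R$. We finish by inserting this into \eqref{eq:CS}.
\end{proof}

To prove Theorem \ref{thm:D}, we group the dyadic blocks of indices into stages, with $2t+1$ blocks in stage $t$. About $2^{-t}$ of the measure will survive until stage $t$. Skipping one stage lets us take $R$ of size $4^t$, which more than compensates for this.

\begin{proof}[Proof of Theorem \ref{thm:D}]
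For $t\in\bN$, say that an integer $j$ belongs to \emph{stage $t$} if $t^2\le j<(t+1)^2$. For such $j$, put
\[
S_j=\{a_n:\ 2^j\le n<2^{j+1}\},\qquad \delta_j=\frac1{80\,t\,2^j}.
\]
Let $T_t$ be the least power of two such that $T_t\ge q/\delta_j$ for all $j$ in stage $t$ and all $q\in S_j$. Then $T_t\ge2^{t^2}$ and $T_t\mid T_{t+1}$.

Let $j$ belong to stage $t\ge3$, and let $j'=(t-1)^2-1$ be the last member of stage $t-2$. Then $j-j'\ge2t$, so $\delta_{j'}\ge4^t\delta_j$. For $q\in S_j$, we therefore have
\[
T_{t-2}<\frac{2\max S_{j'}}{\delta_{j'}}\le\frac{2q}{4^t\delta_j},
\]
and so
\begin{equation}\label{eq:gap}
q\ge2\delta_j\cdot4^{t-1}T_{t-2}\qquad(q\in S_j).
\end{equation}
Further, as $\log|S_j|\ll t^2$, the bound \eqref{eq:BS} gives
\begin{equation}\label{eq:small}
\Gamma(S_j)\le2^{o(t)}\qquad(t\to\infty).
\end{equation}

Let $B$ be the set \eqref{eq:D}, and suppose that it is not thick. Then there are a closed dyadic interval $I\subseteq[0,1]$ and $\xi\in(0,1)$ such that $\mathcal H^\xi(B\cap I)=0$. Let $t_0$ be large in terms of $I$ and $\xi$. Cover $B\cap I$ by countably many open intervals $U$, each of length at most $1/T_{t_0}$, with $\sum_U\lambda(U)^\xi\le1$.

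Put $K_{t_0-1}=K_{t_0}=I$. For $t>t_0$, divide $K_{t-1}$ into closed dyadic intervals of length $1/T_t$. We form $K_t$ by discarding those that meet
\begin{enumerate}
\item[(a)] a set $A_{a_n}^{\gamma_n}(\delta_j)$, with $j$ in stage $t$ and $2^j\le n<2^{j+1}$, or
\item[(b)] an interval $U$ with $1/T_t<\lambda(U)\le1/T_{t-1}$.
\end{enumerate}
We claim that
\begin{equation}\label{eq:half}
\lambda(K_t)\ge\lambda(K_{t-1})/2\qquad(t\ge t_0).
\end{equation}
This is clear for $t=t_0$. Let $t>t_0$, and assume it at all earlier stages. Then $K=K_{t-2}$ satisfies
\[
2^{-t}\le\lambda(K)\le2\lambda(K_{t-1}).
\]

An interval discarded under (a) is contained in $K\cap A_{a_n}^{\gamma_n}(2\delta_j)$, because $a_n/T_t\le\delta_j$. By \eqref{eq:gap}, we may apply Proposition \ref{prop:block} with
\[
S=S_j,\qquad \delta=2\delta_j,\qquad T=T_{t-2},\qquad R=4^{t-1}.
\]
Here $\delta|S|=1/(40t)$. Using \eqref{eq:small} and $\lambda(K)\ge2^{-t}$, we find that each $j$ accounts for a measure of at most
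\[
\frac{\lambda(K)}{10t}+\sqrt{\frac{\Gamma(S_j)\lambda(K)}{5t\cdot4^{t-1}}}\le\Big(\frac1{10t}+2^{-t/2+o(t)}\Big)\lambda(K).
\]
There are $2t+1$ values of $j$. The measure discarded under (b) is at most
\[
3\sum_{\lambda(U)\le1/T_{t-1}}\lambda(U)\le3T_{t-1}^{\xi-1}\le3\cdot2^{-(1-\xi)(t-1)^2}=o(2^{-t}).
\]
Since $t_0$ is large, we conclude that
\[
\lambda(K_{t-1}\setminus K_t)\le\Big(\frac15+o(1)\Big)\lambda(K)\le\frac{\lambda(K)}4\le\frac{\lambda(K_{t-1})}2,
\]
which is \eqref{eq:half}.

By compactness, some $\alpha$ lies in every $K_t$. By (b), it lies in none of the intervals $U$. On the other hand, let $2^j\le n<2^{j+1}$ with $j$ in stage $t>t_0$. Then $t\le\sqrt{(\log n)/\log2}$, so (a) gives
\[
\|a_n\alpha-\gamma_n\|\ge\frac1{80\,t\,2^j}\ge\frac{\sqrt{\log2}}{80\,n\sqrt{\log n}}>\frac1{100\,n\sqrt{\log n}}.
\]
Thus $\alpha\in B\cap I$, which is a contradiction.
\end{proof}

\begin{rem}
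For Theorem \ref{thm:C} with $d\ge2$, the bound \eqref{eq:small} is elementary. Indeed, if $n\le N$, then
\[
\sum_{m\le N}\frac{(m^d,n^d)}{\sqrt{m^dn^d}}\le\sum_{m\le N}\frac{(m,n)^2}{mn}\le\sum_{b\mid n}\frac bn\sum_{m\le N}\frac1m\le(1+\log N)^2.
\]
\end{rem}

\end{document}
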